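\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage{amssymb,mathtools,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thoughtexperiment}{Thought experiment}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\proofpart}[2]{\par\addvspace{\medskipamount}\noindent\textit{Part #1. #2.}\par\nobreak\smallskip\noindent}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}
\title[Sharp thresholds for oscillatory solutions]{Sharp Thresholds for Oscillatory Solutions of Second-Order Delay Equations with Positive Feedback}
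\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of the $3/2$ theorem of Myshkis for
\[
 x''(t)=p(t)x(\tau(t)),\qquad p\ge0,
\]
with sharp constants in both its pointwise and its integral form. There is an explicitly described number $h_*\approx3.04$ with the following property. If $p\le P$ and $0\le t-\tau(t)\le\Delta$, then all oscillatory solutions tend to zero when $\Delta\sqrt P<h_*$, all are bounded when $\Delta\sqrt P=h_*$, and unbounded ones can occur when $\Delta\sqrt P>h_*$. For arbitrary coefficients and nondecreasing $\tau$, the corresponding threshold for
\[
 \int_{\tau(t)}^t(s-\tau(t))p(s)\dd s
\]
is $1/\ln2$. The first result rests on a log-concavity property of the passage from one semicycle to the next, which shows that a periodic oscillation is the worst case.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the equation
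\begin{equation}\label{eq:main}
 x''(t)=p(t)x(\tau(t)),\qquad t\ge0,
\end{equation}
in which $p\ge0$ is locally integrable and $\tau$ is measurable, with $\tau(t)\le t$ and $\tau(t)\to\infty$. Solutions have a locally absolutely continuous derivative and satisfy \eqref{eq:main} almost everywhere. A solution is \emph{oscillatory} if it has arbitrarily large zeros.

Since the work of Kamenskii and Myshkis \cite{Kamenskii,Myshkis}, the solutions of \eqref{eq:main} have been divided into those that diverge monotonically, those that converge monotonically, and those that oscillate. Oscillation criteria exclude the second class \cite{Gustafson,Ladde}. A sharp criterion was recently obtained by Stavroulakis.

\begin{proposition}[{\cite{Stavroulakis}}]\label{prop:stav}
Let $p\equiv1$, let $\tau$ be nondecreasing, and let $a$ and $b$ be the lower and upper limits of $t-\tau(t)$. There is a continuous decreasing function $\beta:[0,2/e]\to[2/e,\sqrt2]$ such that every bounded solution of \eqref{eq:main} is oscillatory if $a>2/e$ or $b>\beta(a)$. The function $\beta$ cannot be lowered.
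\end{proposition}

Such criteria leave open how the oscillatory solutions behave. For first-order equations this question has a classical answer; see \cite{BS} for its history.

\begin{proposition}[{\cite{Lillo,Myshkis,Yoneyama,Yorke}}]\label{prop:first}
If $\sup_t\int_{\tau(t)}^tp\le3/2$, then all oscillatory solutions of $x'(t)=-p(t)x(\tau(t))$ are bounded. They tend to zero if the inequality is strict. The same holds for $x'(t)=p(t)x(\tau(t))$ with $11/4+\ln2$ in place of $3/2$. Both constants are sharp.
\end{proposition}

We know of no earlier sharp result of this kind for \eqref{eq:main}. Suppose that $p\le1$. Taylor's formula shows that oscillatory solutions decay if the maximal delay is less than $\sqrt2$. On the other hand, $\sin t$ solves $x''(t)=x(t-\pi)$. The closest work is that of Braverman, Domoshnitsky and Stavroulakis \cite{BDS}. They estimate the critical delay from below through the least time of ascent from a zero to a maximum, a quantity which does not exceed $\pi/2$. They expect optimal second-order results to correspond to periodic solutions, and they single out irregular oscillation as a major obstacle. We determine the critical delay and confirm this expectation for \eqref{eq:main}.

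\begin{theorem}\label{thm:pointwise}
Let $h_*$ be the constant of Definition~\ref{def:hstar}, which satisfies $3.03<h_*<3.045$. Assume that $p(t)\le P$ and $t-\tau(t)\le\Delta$ for all large $t$.
\begin{enumerate}
\item If $\Delta\sqrt P<h_*$, every oscillatory solution of \eqref{eq:main} tends to zero.
\item If $\Delta\sqrt P=h_*$, every oscillatory solution is bounded.
\item For $P=1$ and $\Delta=h_*$, some such equation has a nontrivial periodic oscillatory solution. For $P=1$ and any $\Delta>h_*$, some such equation has an unbounded oscillatory solution.
\end{enumerate}
\end{theorem}

In the first-order case, a change of time turns the pointwise statement into the integral one. No such reduction is available for \eqref{eq:main}, and the integral problem has different extremals. Put
\[
 \tau_*(t)=\inf_{s\ge t}\tau(s),\qquad
 K(t)=\int_{\tau_*(t)}^t(s-\tau_*(t))p(s)\dd s .
\]
For nondecreasing $\tau$ we have $\tau_*=\tau$, and $K$ is the functional in the classical oscillation criterion $\limsup K>1$ of \cite{Gustafson,Ladde}.

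\begin{theorem}\label{thm:integral}
\leavevmode
\begin{enumerate}
\item If $\limsup_{t\to\infty}K(t)<1/\ln2$, every oscillatory solution of \eqref{eq:main} tends to zero.
\item If $K(t)\le1/\ln2$ for all large $t$, every oscillatory solution is bounded.
\item For any $c>1/\ln2$, some equation \eqref{eq:main} with nondecreasing $\tau$ and $K\le c$ has an unbounded oscillatory solution.
\end{enumerate}
\end{theorem}

Neither theorem restricts the zeros of the solution. Below either threshold we obtain the limit of every solution.

\begin{corollary}\label{cor:class}
Assume $\int^\infty tp(t)\dd t=\infty$ and the hypotheses of Theorem~\ref{thm:pointwise}\textup{(i)} or Theorem~\ref{thm:integral}\textup{(i)}. For each bounded continuous initial function on $(-\infty,0]$ there is a number $\xi_0$ such that the solution tends to $-\infty$, $0$ or $+\infty$ according as $x'(0+)$ is less than, equal to or greater than $\xi_0$.
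\end{corollary}

In particular, in the part $b<h_*$ of the oscillation region of Proposition~\ref{prop:stav}, the oscillatory solutions form a subspace of codimension one, and all of them tend to zero.

Section~\ref{sec:pointwise} proves Theorem~\ref{thm:pointwise}. We describe one semicycle by an order-preserving operator depending on a parameter (Subsection~\ref{sub:operator}). The Pr\'ekopa--Leindler inequality shows that the fastest growth occurs when this parameter is kept constant (Subsection~\ref{sub:concave}), and this identifies $h_*$ (Subsection~\ref{sub:constant}). Subsection~\ref{sub:comparison} shows that the same operators dominate irregular solutions, and Subsection~\ref{sub:proof} completes the proof. Section~\ref{sec:integral} derives Theorem~\ref{thm:integral}, independently, from a trace inequality, and ends with the proof of Corollary~\ref{cor:class}.

\section{The sharp pointwise threshold via log-concavity}\label{sec:pointwise}

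\subsection{The semicycle operator}\label{sub:operator}

After rescaling time we may take $P=1$ and $\Delta=h>0$. With $x_\pm=\max\{\pm x,0\}$, solutions then satisfy, for almost all large $t$,
\begin{equation}\label{eq:yorke}
 -\max_{[t-h,t]}x_-\le x''(t)\le\max_{[t-h,t]}x_+ .
\end{equation}
This condition of Yorke type \cite{Yorke} is all we shall use. Thus Theorem~\ref{thm:pointwise}(i) and (ii) also hold for nonlinear equations, and for several, distributed or state-dependent delays, whenever \eqref{eq:yorke} is satisfied.

\begin{thoughtexperiment}
Let $x$ cross zero upwards at $t=0$ with speed $v$. Suppose that $-\phi(u)\le x(-u)\le0$ for $0\le u\le h$, where $\phi$ is nondecreasing and vanishes on $(-\infty,0]$. Up to the next zero,
\[
 x(t)\le v\sinh t,\qquad x''(t)\ge-\phi(h-t).
\]
Once the time $r$ of the maximum is given, these inequalities bound the height of the maximum and the speed of the descent. A late maximum can be high, but it leaves little force for the descent, and a slow descent weakens the next semicycle. We must therefore optimize over whole sequences $r_1,r_2,\dots$.
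\end{thoughtexperiment}

\begin{definition}\label{def:operator}
A \emph{state} is a pair $\sigma=(\phi,v)$, where $\phi=0$ on $(-\infty,0]$, the function $\phi$ is bounded, concave and nondecreasing on $[0,\infty)$, and $0<\phi(u)\le vu$ for $u>0$. States are ordered, and multiplied by positive numbers, componentwise. For $0<r<h$ set
\begin{gather*}
 f(t)=\phi(h-t),\qquad B(t)=\int_t^r(s-t)f(s)\dd s,\\
 A=\min_{0\le t\le r}\bigl(v\sinh t+B(t)\bigr)>0,\qquad v^+=\int_r^hf(s)\dd s .
\end{gather*}
For $a>0$, let $Y$ solve
\begin{equation}\label{eq:descent}
 Y''=-f,\qquad Y(r)=a,\qquad Y'(r)=0,
\end{equation}
and let $\ell$ be its unique zero in $(r,\infty)$. The \emph{descent profile} is
\[
 \cD[a,f](u)=Y(\max\{\ell-u,r\}),\qquad u\ge0,
\]
extended by zero. We define $\cT_{h,r}\sigma=(\phi^+,v^+)$, where $\phi^+=\cD[A,f]$.
\end{definition}

The function $\phi^+$ is concave on $[0,\infty)$ and has slope $\int_r^\ell f\le v^+$ at $0+$. Hence $\cT_{h,r}$ maps states to states. It is positively homogeneous. By concavity, any two states satisfy $\sigma\le C\sigma'$ for some $C$.

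\subsection{A log-concavity lemma}\label{sub:concave}

Fix finitely many weights $\theta_i>0$ with sum one. We write $\bar s=\sum\theta_is_i$ and, for nonnegative numbers, $\hat s=\prod s_i^{\theta_i}$. The Pr\'ekopa--Leindler inequality \cite{Gardner} states that, for nonnegative integrable functions on $\mathbb R$,
\[
 g(\bar s)\ge\prod g_i(s_i)^{\theta_i}\ \text{ for all }(s_i)
 \quad\Longrightarrow\quad
 \int g\ge\prod\Bigl(\int g_i\Bigr)^{\theta_i}.
\]
Define the \emph{mean} of the states $\sigma_i=(\phi_i,v_i)$ by
\[
 \cM(\sigma_i)=(\phi,\hat v),\qquad
 \phi(u)=\sup\Bigl\{\prod\phi_i(u_i)^{\theta_i}:u_i\ge0,\ \bar u=u\Bigr\}\quad(u\ge0).
\]
This is a state, since the geometric mean is concave, nondecreasing, and at most the arithmetic mean. The mean is order-preserving, and $\cM(\rho_i\sigma_i)=\hat\rho\,\cM(\sigma_i)$.

\begin{lemma}\label{lem:concave}
If $0<r_i<h_i$, $h\ge\bar h$, $r=\bar r$ and $\sigma\ge\cM(\sigma_i)$, then
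\[
 \cT_{h,r}\sigma\ge\cM(\cT_{h_i,r_i}\sigma_i).
\]
In particular, $\cT_{h,r}\sigma$ is nondecreasing in $\sigma$ and in $h$. Moreover, for fixed $r$, the profile $\cD[a,f]$ is nondecreasing in $a$ and in $f$.
\end{lemma}

\begin{proof}
Quantities with index $i$ belong to $(\sigma_i,h_i,r_i)$, and those without an index to $(\sigma,h,r)$. The hypotheses give $f(\bar s)\ge\prod f_i(s_i)^{\theta_i}$ for all real $s_i$. By the Pr\'ekopa--Leindler inequality, for $s_i\ge r_i$ and $t_i\le r_i$,
\begin{equation}\label{eq:PL}
 \int_r^{\bar s}f\ge\prod\Bigl(\int_{r_i}^{s_i}f_i\Bigr)^{\theta_i},
 \qquad B(\bar t)\ge\prod B_i(t_i)^{\theta_i}.
\end{equation}
For the second estimate we also applied the arithmetic--geometric mean inequality to the factor $s-t$. Taking $s_i=h_i$ gives $v^+\ge\prod(v_i^+)^{\theta_i}$.

\proofpart{I}{The height}
We match points at the same fraction of the height. Since $A_i\le v_i\sinh r_i$, for each $q\in[0,1]$ there is $t_i(q)\in[0,r_i]$ with $v_i\sinh t_i(q)=qA_i$. The definition of $A_i$ gives $B_i(t_i(q))\ge(1-q)A_i$. By \eqref{eq:PL} and the log-concavity of $\sinh$,
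\[
 v\sinh\bar t(q)\ge q\hat A,\qquad B(\bar t(q))\ge(1-q)\hat A .
\]
The points $\bar t(q)$ fill $[0,\bar t(1)]$, and $v\sinh t\ge\hat A$ for $t\ge\bar t(1)$. Hence $A\ge\hat A$.

\proofpart{II}{The descent}
We use the speed as the independent variable. For $0\le w<v^+$, define $s(w)\in[r,h)$ by $\int_r^{s(w)}f=w$, and put $F(w)=f(s(w))>0$. The distance fallen when the speed reaches $w$ is
\[
 d(w)=w^2\int_0^1\frac{q\dd q}{F(qw)}.
\]
The speed at height $y\in(0,A)$, and the time needed to fall from height $y\in(0,A]$ to zero, are
\[
 V(y)=\sup\{w<v^+:y+d(w)\le A\},\qquad U(y)=y\int_0^1\frac{\dd q}{V(qy)}.
\]
Let $0<w_i<v_i^+$. By \eqref{eq:PL}, $s(\hat w)\le\sum\theta_is_i(w_i)$. As $f$ is nonincreasing, $F(\hat w)\ge\prod F_i(w_i)^{\theta_i}$. H\"older's inequality then gives $d(\hat w)\le\prod d_i(w_i)^{\theta_i}$. If $y_i+d_i(w_i)\le A_i$ for all $i$, H\"older's inequality for sums yields
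\[
 \hat y+d(\hat w)\le\prod\bigl(y_i+d_i(w_i)\bigr)^{\theta_i}\le\hat A\le A .
\]
Therefore $V(\hat y)\ge\prod V_i(y_i)^{\theta_i}$, and a third use of H\"older's inequality gives
\[
 U(\hat y)\le\prod U_i(y_i)^{\theta_i}\le\sum\theta_iU_i(y_i).
\]
Given $u_i>0$, take $y_i=\phi_i^+(u_i)$. Then $U_i(y_i)\le u_i$, so $U(\hat y)\le\bar u$. This means that $\phi^+(\bar u)\ge\prod\phi_i^+(u_i)^{\theta_i}$, as required.

The case of a single index gives the monotonicity of $\cT$. Part~II used only the inequalities between the heights and between the forces, so it also gives the monotonicity of $\cD$.
\end{proof}

For $0<r<h$ we introduce the Collatz--Wielandt exponent
\[
 \Lambda(h,r)=\sup\{\ln\rho:\cT_{h,r}\sigma\ge\rho\sigma\text{ for some state }\sigma\}.
\]
It is finite, because states are comparable and $A\le\frac12h^2\sup\phi$. Assertion (i) below resembles Kingman's theorem on positive matrices \cite{Kingman}, with concavity in place of convexity.

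\begin{corollary}\label{cor:Lambda}
\leavevmode
\begin{enumerate}
\item $\Lambda$ is concave in $(h,r)$ and nondecreasing in $h$.
\item $\Lambda(\kappa h,\kappa r)\ge\Lambda(h,r)+\ln\kappa$ for $\kappa\ge1$.
\item If $\cT_{h,r}$ has a fixed state, then $\Lambda(h,r)=0$.
\item Let $\sigma_0=(\min\{u_+,h\},1)$ and $\sigma_k=(\phi_k,v_k)=\cT_{h,r_k}\sigma_{k-1}$. Then
\[
 \phi_N(h)\le h\exp\Bigl(N\Lambda\Bigl(h,\frac{r_1+\dots+r_N}N\Bigr)\Bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (i) follows at once from Lemma~\ref{lem:concave}.

For (ii), put $\sigma^\kappa=(\phi(\cdot/\kappa),v)$. In the definition of $\cT_{\kappa h,\kappa r}\sigma^\kappa$, the force is $f(\cdot/\kappa)$, the new speed is $\kappa v^+$, and the height is
\[
 \min_{0\le t\le r}\bigl(v\sinh\kappa t+\kappa^2B(t)\bigr)\ge\kappa A .
\]
If $Y$ solves \eqref{eq:descent} with $a=A$, then $\kappa Y(\cdot/\kappa)$ descends from $\kappa A$ under the smaller force $\kappa^{-1}f(\cdot/\kappa)$. Thus $\cT_{\kappa h,\kappa r}\sigma^\kappa\ge\kappa(\cT_{h,r}\sigma)^\kappa$.

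For (iii), let $\sigma'$ be fixed, let $\cT_{h,r}\sigma\ge\rho\sigma$, and let $\sigma\le C\sigma'$. Iteration gives $\rho^n\sigma\le C\sigma'$ for all $n$, so $\rho\le1$.

For (iv), put $\rho=\phi_N(h)/h$. Concavity of $\phi_N$ gives $\sigma_N\ge\rho\sigma_0$. With equal weights,
\[
 \cT_{h,\bar r}\,\cM(\sigma_0,\dots,\sigma_{N-1})
 \ge\cM(\sigma_1,\dots,\sigma_N)
 \ge\rho^{1/N}\cM(\sigma_0,\dots,\sigma_{N-1}).\qedhere
\]
\end{proof}

\subsection{The periodic profiles and the constant \texorpdfstring{$h_*$}{h*}}\label{sub:constant}

For $0\le\delta\le1/5$, consider the delayed sine function (cf.\ \cite{KDRL})
\begin{equation}\label{eq:sine}
 S_\delta(u)=\sum_{j=0}^\infty(-1)^j\frac{(u-j\delta)_+^{2j+1}}{(2j+1)!}.
\end{equation}
It vanishes for $u\le0$, has slope one at $0+$, and satisfies $S_\delta''(u)=-S_\delta(u-\delta)$ for $u>0$. It is therefore increasing and concave up to the first positive zero $T=T(\delta)>\delta$ of $S_\delta'$. This zero is simple, so it depends continuously on $\delta$.

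\begin{definition}\label{def:hstar}
For $0\le\delta\le1/5$ put
\begin{gather*}
 v=1/S_\delta(T),\qquad \phi(u)=vS_\delta(\min\{u,T\}),\\
 e_k=\int_0^\delta u^k\bigl(1-\phi(T-\delta+u)\bigr)\dd u\quad(k=0,1),\qquad
 y=\sqrt{3-v^2-2e_1+e_0^2}-1,\\
 R(\delta)=\arsinh(y/v)+\sqrt{v^2+y^2}+e_0,\qquad H(\delta)=R(\delta)+T-\delta .
\end{gather*}
The critical delay is
\[
 h_*=\min_{0\le\delta\le1/5}H(\delta).
\]
\end{definition}

Here $v^2=2\int_0^T\phi'(u)\phi(u-\delta)\dd u\le1$ and $e_1\le1/50$. Hence $y\ge2/5$, and $R$ and $H$ are well defined and continuous.

\begin{lemma}\label{lem:fixed}
The state $(\phi,v)$ of Definition~\ref{def:hstar} is fixed by $\cT_{H(\delta),R(\delta)}$. Consequently $\Lambda(H(\delta),R(\delta))=0$.
\end{lemma}

\begin{proof}
Let $h=H(\delta)$ and $r=R(\delta)$. Then $f(r-u)=\phi(T-\delta+u)$, which equals one for $u\ge\delta$. Thus
\[
 B(t)=\tfrac12(r-t-e_0)^2+e_1-\tfrac12e_0^2,\qquad t\le r-\delta .
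\]
At $\vartheta=\arsinh(y/v)$ we have $r-\vartheta-e_0=\sqrt{v^2+y^2}=v\cosh\vartheta>\delta$. By the definition of $y$,
\begin{equation}\label{eq:tangent}
 v\cosh\vartheta+B'(\vartheta)=0,\qquad v\sinh\vartheta+B(\vartheta)=1 .
\end{equation}
Since $v\sinh t+B(t)$ is convex on $[0,r]$, it follows that $A=1$. On $[r,r+T]$ the function $\phi(r+T-t)$ solves \eqref{eq:descent} with $a=1$, so $\phi^+=\phi$. Finally, $v^+=\int_0^{T-\delta}\phi=\phi'(0+)-\phi'(T)=v$.
\end{proof}

We need three values of $R$ and $H$. For $\delta=0$ we have $S_0(u)=\sin u$ for $u\ge0$, and
\[
 H(0)=\frac\pi2+\arsinh(\sqrt2-1)+\sqrt{4-2\sqrt2}.
\]
For $\delta=0.1$ and $\delta=0.2$, six terms of the alternating series \eqref{eq:sine} give $S_\delta$ and $S_\delta'$ on $[0,1.7]$ with error below $10^{-7}$. Rounded to five decimals, the values are as follows.
\begin{equation}\label{eq:table}
\begin{array}{ccccccc}
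\toprule
\delta&T&v&e_0&e_1&R&H\\
\midrule
0&1.57080&1&0&0&1.48559&3.05639\\
0.1&1.62649&0.92467&0.00017&0.00000&1.51836&3.04485\\
0.2&1.69263&0.85610&0.00129&0.00006&1.55635&3.04898\\
\bottomrule
\end{array}
\end{equation}

\begin{proposition}\label{prop:constant}
We have $3.03<h_*<3.045$, and
\[
 \Lambda(h,r)\le\ln(h/h_*)\qquad\text{for }0<r<h\le h_* .
\]
\end{proposition}

\begin{proof}
Write $H_j=H(j/10)$ and $R_j=R(j/10)$. By \eqref{eq:table}, $R_0<R_1<R_2$ and $h_*\le H_1<\min\{H_0,H_2,3.045\}$.

We first show that $\Lambda(h_*,r)\le0$ for $0<r<h_*$. If $R_0\le r\le R_2$, then $r=R(\delta)$ for some $\delta$, and $\Lambda(h_*,r)\le\Lambda(H(\delta),R(\delta))=0$. The concave function $\Lambda(H_1,\cdot)$ vanishes at $R_1$ and is nonpositive at $R_0$ and $R_2$. It is therefore nonpositive outside $[R_0,R_2]$, and so is $\Lambda(h_*,\cdot)$. Corollary~\ref{cor:Lambda}(ii) with $\kappa=h_*/h$ now gives the stated estimate.

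It remains to bound $h_*$ from below. The set $\mathcal C=\{(r,h):\Lambda(h,r)\ge0\}$ is convex and is preserved by increasing $h$. By Corollary~\ref{cor:Lambda}(ii), each point $(R(\delta),H(\delta))$ lies on its boundary. Let $(r_*,h_*)$ be such a point at which $H$ is minimal. Then $R_0\le r_*\le R_2$. Otherwise $(R_0,H_0)$ or $(R_2,H_2)$ would lie strictly above the open segment from $(R_1,H_1)$ to $(r_*,h_*)$, hence in the interior of $\mathcal C$. By \eqref{eq:table}, a supporting line of $\mathcal C$ at $(R_1,H_1)$ has slope between $-0.36$ and $0.11$. Thus $h_*\ge3.0448-0.36\cdot0.039>3.03$.
\end{proof}

Further evaluation, which the proofs do not need, places the minimum near $\delta=0.12$, with $h_*\approx3.0445$.

\subsection{Comparison with arbitrary oscillatory solutions}\label{sub:comparison}

In this subsection $h\le3.05$, and $x\in C^1([t_0-h,\infty))$ is oscillatory and satisfies \eqref{eq:yorke} on $[t_0,\infty)$. A \emph{semicycle} is an interval $(z,z')\subset[t_0,\infty)$ on which $x\ne0$, with $x(z)=x(z')=0$. Its \emph{amplitude} is the maximum of $|x|$ on it. Semicycles may be arbitrarily short and may accumulate, so we must select those that matter.

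\begin{definition}
A positive semicycle $(z,z')$ is \emph{dominant} if the maximum of $x$ on $[z'-h,z']$ is attained in $(z,z')$. It is \emph{controlled} by the state $(\phi,v)$ if
\begin{align}
 -x(z-u)&\le\phi(u),&&0\le u\le h,\label{eq:C1}\\
 x(z+t)&\le v\sinh t,&&0\le t\le z'-z.\label{eq:C2}
\end{align}
For negative semicycles we apply these definitions to $-x$.
\end{definition}

Every statement below remains true with the signs interchanged.

\begin{lemma}\label{lem:elementary}
\leavevmode
\begin{enumerate}
\item If a positive semicycle $(z,z')$ has its maximum at $z+r$, then $r<h$ and
\[
 x(z+r)\le\min\Bigl\{\frac{h^2}2,\frac{(z'-z)^2}8\Bigr\}\max_{[z-h,z]}x_- .
\]
\item Let $(n,n+\lambda)$ be a negative semicycle and $\zeta$ a later zero. If $\max_{[n,\zeta]}x$ is attained on a nondominant positive semicycle, that semicycle has length less than $h-\lambda$.
\item If no sufficiently late positive semicycle is dominant, then $x(t)\to0$.
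\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $r\ge h$, then $x$ is convex on $[z+r,z']$ and cannot return to zero. The two bounds follow from $x''\ge-\max_{[z-h,z]}x_-$ on $(z,z')$.

(ii) Call the semicycle $(\alpha,\alpha')$. The interval $[\alpha'-h,\alpha']$ contains a larger value of $x$, necessarily before $n$. Hence $\alpha'-n<h$.

(iii) Let $t_1$ be a late zero. Then $x\le\max_{[t_1-h,t_1]}x$ on $[t_1,\infty)$, since a semicycle that sets a new record is dominant. By (i), the numbers $l_\pm=\limsup x_\pm$ are finite, and they are both zero or both positive. Suppose they are positive, and let $\varepsilon>0$ be small. Take a late negative semicycle $(n,n+\lambda)$ of amplitude at least $l_--\varepsilon$, and a zero $\zeta$ with $\max_{[n,\zeta]}x\ge l_+-\varepsilon$. By (i) and (ii), $\lambda<h$ and
\[
 l_--\varepsilon\le(l_++\varepsilon)\frac{\lambda^2}8,\qquad
 l_+-\varepsilon\le(l_-+\varepsilon)\frac{(h-\lambda)^2}8 .
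\]
Multiplying and letting $\varepsilon\to0$ gives $1\le h^4/1024$, which is false.
\end{proof}

The next proposition shows that intervening semicycles can be skipped without any loss.

\begin{proposition}\label{prop:control}
Let $I=(z,z')$ be a dominant positive semicycle, controlled by $\sigma$, with its maximum at $z+r$. Let $J$ be a later negative semicycle, and suppose that no positive semicycle between $I$ and $J$ is dominant. Then $\cT_{h,r}\sigma$ controls $J$.
\end{proposition}

\begin{proof}
Translate time so that $z'=0$, and let $J$ begin at $L\ge0$. We use the notation of Definition~\ref{def:operator}.

\proofpart{I}{The semicycle $I$}
By \eqref{eq:yorke} and \eqref{eq:C1}, $x''(z+t)\ge-f(t)$ for $z+t\in I$. Put $a=x(z+r)$. Taylor's formula and \eqref{eq:C2} give $a\le v\sinh t+B(t)$ for $0\le t\le r$, so $a\le A$. Let $Y$ and $\ell$ be given by \eqref{eq:descent} for this $a$, and set
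\[
 \psi=\cD[a,f],\qquad w=\psi'(0+)=\int_r^\ell f,\qquad g(t)=f(\ell+t),\qquad c=g(0).
\]
The function $g$ is nonincreasing, and $f\ge c$ on $[r,\ell]$. Hence, for $u\ge0$,
\begin{equation}\label{eq:psi}
 \psi(u)\le\phi^+(u),\qquad\psi(u)\le wu,\qquad v^+=w+\int_0^\infty g,\qquad w^2\ge2ca .
\end{equation}
Since $x(z+t)\ge Y(t)$ for $r\le t\le|I|$, we have $\ell\le|I|$. On $[0,\ell-r]$, the second derivative of $\psi(u)-x(-u)$ is at most $f(|I|-u)-f(\ell-u)\le0$. This difference is nonnegative at both endpoints, hence throughout. For $\ell-r\le u\le h$, dominance gives $x(-u)\le a=\psi(u)$. Thus
\begin{equation}\label{eq:zero}
 x(-u)\le\psi(u)\quad(0\le u\le h),\qquad -x'(0)\le w .
\end{equation}
Also, by \eqref{eq:C1}, for $t\ge0$ the values of $x_-$ on $[t-h,0]$ are at most $f(|I|+t)\le g(t)$.

\proofpart{II}{The interval between $I$ and $J$}
We have $x\le\psi(h)$ on $[-h,L]$. Otherwise the maximum of $x$ on this interval would be attained on a dominant semicycle in $[0,L]$.

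Let $\zeta\in[0,L]$ be a zero, and put $b=\max_{[0,\zeta]}x_-$. Then
\begin{equation}\label{eq:force}
 x''(t)\ge-\max\{g(t),b\}\qquad\text{on }[0,\zeta].
\end{equation}
If $b>0$, choose a negative semicycle $(n,n+\lambda)\subset[0,\zeta]$ of amplitude $b$, and put
\[
 \eta=h-\lambda,\qquad m=\max_{[n,\zeta]}x .
\]
If $m>0$, then by Lemma~\ref{lem:elementary}(ii) it is attained on a semicycle shorter than $\eta$. The Dirichlet Green function of that semicycle is at most $\eta/4$, and its integral is at most $\eta^2/8$. By \eqref{eq:force},
\begin{equation}\label{eq:m}
 \eta>0,\qquad m\le\max\{b,c\}\frac{\eta^2}8,\qquad
 m\le\frac{b\eta^2}8+\frac\eta4\int_0^\zeta g .
\end{equation}

\proofpart{III}{The history of $J$}
We claim that every zero $\zeta\in[0,L]$ satisfies
\begin{equation}\label{eq:history}
 x(\zeta-u)\le\psi(u),\qquad0\le u\le h .
\end{equation}
By \eqref{eq:zero} and the monotonicity of $\psi$, we may assume that $(\alpha,\zeta)\subset[0,L]$ is a positive semicycle and that $u\le\zeta-\alpha$.

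Suppose $b\le c$. By \eqref{eq:force}, $\psi(u)-x(\zeta-u)$ is concave on $[0,\min\{\zeta-\alpha,\ell-r\}]$, and it is nonnegative at the endpoints. For $u\ge\ell-r$ we have $\psi(u)=a\ge x(\zeta-u)$. So \eqref{eq:history} holds.

Suppose $b>c$. On $(\alpha,\zeta)$ we have $x''\ge-b$, so $(x')^2+2bx$ is nonincreasing on every interval where $x'<0$. Each maximal such interval starts at a zero of $x'$. Hence $-x'\le\sqrt{2bm}\le b\eta/2$ on $(\alpha,\zeta)$, by \eqref{eq:m}. Lemma~\ref{lem:elementary}(i) gives $b\le\psi(h)\lambda^2/8$. Since $\lambda^2\eta\le4h^3/27$ and $h^4<108$,
\[
 -x'\le\psi(h)\frac{h^3}{108}\le\frac{\psi(h)}h\qquad\text{on }(\alpha,\zeta).
\]
The concavity of $\psi$ now gives \eqref{eq:history}.

Taking $\zeta=L$ proves \eqref{eq:C1} for $J$.

\proofpart{IV}{The beginning of $J$}
From now on $\zeta=L$, and $X(t)=-x(L+t)$ for $0\le t\le|J|$. We must prove that $X(t)\le v^+\sinh t$. By \eqref{eq:yorke},
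\[
 X''(t)\le g(L+t)+b+\max_{[0,t]}X .
\]
The solution of $Z''=Z+g(L+t)+b$ with the initial data of $X$ is nondecreasing. Therefore $(X-Z)''(t)\le\max_{[0,t]}(X-Z)$, and Gr\"onwall's inequality gives $X\le Z$. Variation of constants and $\cosh t-1\le\frac t2\sinh t$ yield
\begin{equation}\label{eq:X}
 X(t)\le\Bigl(X'(0)+\int_L^\infty g+\frac{bt}2\Bigr)\sinh t .
\end{equation}
If $b=0$, then $X'(0)\le w+\int_0^Lg$ by \eqref{eq:zero} and \eqref{eq:force}, and we are done by \eqref{eq:psi}.

Assume $b>0$. By Lemma~\ref{lem:elementary}(i) applied to $J$, the function $x$ is positive somewhere on $[L-h,L]$. Hence $\eta>0$, and \eqref{eq:m} holds, even if $m=0$. We claim that
\begin{equation}\label{eq:two}
 X'(0)\le\frac{b\eta}2+\int_0^Lg,\qquad b\eta\le\frac43w .
\end{equation}
Let $d=\min\{\eta/2,L-n-\lambda\}$. If $d=0$, then $x<0$ on both sides of $L$, so $X'(0)=0$. Otherwise, Taylor's formula, \eqref{eq:force} and the monotonicity of $g$ give
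\[
 X'(0)\le\frac{x(L-d)}d+\frac1d\int_{L-d}^L(t-L+d)(g(t)+b)\dd t
 \le\frac{2m}\eta+\frac12\int_0^Lg+\frac{b\eta}4 .
\]
Here we used that $x(L-d)=0$ unless $d=\eta/2$. The first bound in \eqref{eq:two} now follows from the last bound in \eqref{eq:m}.

Next, \eqref{eq:history} at the zero $n$ gives $x''(n+t)\le w(h-t)$ for $0<t<\lambda$. Consequently,
\[
 -x(n+t)\le w\,\frac{t(\lambda-t)}2\Bigl(h-\frac{\lambda+t}3\Bigr)
 \le w\,\frac{\lambda^2}8\Bigl(h-\frac\lambda3\Bigr).
\]
The maximum of $q^2(1-q)(1-q/3)$ on $[0,1]$ is attained at $q=(3-\sqrt3)/2$ and is less than $0.12$. Thus $b\eta\le0.12\,h^4w/8<4w/3$, which proves \eqref{eq:two}.

By \eqref{eq:psi}, \eqref{eq:X} and \eqref{eq:two},
\[
 X(t)\le\Bigl(\int_0^\infty g+\frac{3b\eta}4\Bigr)\sinh t\le v^+\sinh t\qquad\text{for }t\le\eta/2 .
\]

\proofpart{V}{The rest of $J$}
First, $m\le w\eta/4$. If $b\ge c$, this follows from \eqref{eq:m} and \eqref{eq:two}. If $b<c$, multiply the inequalities $m\le c\eta^2/8$ and $m\le a\le w^2/(2c)$. Combining this with \eqref{eq:history} at $n$, we get
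\[
 x(L-u)\le w\max\{\eta/4,\,u-\lambda\},\qquad0\le u\le h .
\]
Hence $-X''(t)\le w\max\{\eta/4,\eta-t\}$ for $t\le h$, and $-X''(t)\le0$ for $t>h$. If $\eta/2\le t<|J|$ and $X'(t)>0$, then $X'$ vanishes at a later point of $(0,|J|)$. Integrating up to that point gives
\[
 X'(t)\le w\Bigl(\frac{\lambda\eta}4+\frac{\eta^2}{32}+\frac{\eta^2}8\Bigr)
 \le w\Bigl(\frac{3h^2}{32}+\frac{t^2}2\Bigr)\le v^+\cosh t .
\]
So $X(t)-v^+\sinh t$ is nonincreasing for $t\ge\eta/2$. This proves \eqref{eq:C2} for $J$.
\end{proof}

\subsection{Proof of the pointwise bound and sharpness}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}\textup{(i)} and \textup{(ii)}]
Let $h\le h_*$, and let $x$ be oscillatory and not eventually zero. By Lemma~\ref{lem:elementary}(iii), we may assume that dominant semicycles of both signs occur arbitrarily late. Choose zeros $t_0<t_1<\cdots$, with $t_0$ large and $t_k\to\infty$, so that each $[t_k,t_{k+1}]$ contains dominant semicycles of both signs.

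Each semicycle $J\subset[t_1,\infty)$ is preceded by a last dominant semicycle of the opposite sign, which we call its predecessor. Indeed, otherwise there would be a bounded increasing sequence of such semicycles. Their amplitudes would tend to zero, whereas dominance makes them eventually nondecreasing.

Starting from $J$, pass to predecessors until a semicycle in $[t_0,t_1]$ is reached. This takes finitely many steps. If it did not, the predecessors would converge to some $t^*\ge t_1$, with amplitudes tending to zero. Dominance for both signs would force $x=0$ on $[t^*-h,t^*]$. Then \eqref{eq:yorke} and Gr\"onwall's inequality would give $x=0$ on $[t^*,\infty)$.

We obtain a chain $I_0,I_1,\dots,I_N=J$ with $I_0\subset[t_0,t_1]$. If $J\subset[t_k,\infty)$, then $N\ge k$. Let $C=\max_{[t_0-h,t_1]}|x'|$, and let $\sigma_0$ be as in Corollary~\ref{cor:Lambda}(iv). Then $C\sigma_0$ controls $I_0$. By Proposition~\ref{prop:control}, $J$ is controlled by $C\cT_{h,r_N}\cdots\cT_{h,r_1}\sigma_0$ for some $r_1,\dots,r_N\in(0,h)$. Lemma~\ref{lem:elementary}(i), Corollary~\ref{cor:Lambda}(iv) and Proposition~\ref{prop:constant} give
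\[
 \sup_{t\ge t_k}|x(t)|\le\frac{Ch^3}2\Bigl(\frac h{h_*}\Bigr)^k,\qquad k\ge1 .
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}\textup{(iii)}]
Fix $\delta\in[0,1/5]$ and keep the notation of the proof of Lemma~\ref{lem:fixed}. Let $Y$ solve \eqref{eq:descent} on $\mathbb R$ with $a=1$. Then $Y=1-B$ on $[0,r]$, and $Y(r+T-u)=\phi(u)$ for $0\le u\le T$.

By \eqref{eq:tangent}, $Y(\vartheta)=v\sinh\vartheta$ and $Y'(\vartheta)=v\cosh\vartheta$. The function $(Y')^2-Y^2$ has a negative derivative at $\vartheta$. So for $\mu\ge1$ near $1$ there is $\vartheta_\mu$ near $\vartheta$ with $\mu^{-2}Y'(\vartheta_\mu)^2-Y(\vartheta_\mu)^2=v^2\mu^{-6}$. Equivalently, there is $s_\mu>0$ such that
\[
 Y(\vartheta_\mu)=v\mu^{-3}\sinh s_\mu,\qquad
 \mu^{-1}Y'(\vartheta_\mu)=v\mu^{-3}\cosh s_\mu .
\]
Both $\vartheta_\mu$ and $s_\mu$ are continuous in $\mu$ and equal $\vartheta$ at $\mu=1$. Put
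\[
 h_\mu=s_\mu+\mu(h-\vartheta_\mu),\qquad\ell_\mu=h_\mu+\mu\delta,
\]
and define
\[
 x(t)=\begin{cases}
 v\mu^{-3}\sinh t,&0\le t\le s_\mu,\\
 Y\bigl(\vartheta_\mu+(t-s_\mu)/\mu\bigr),&s_\mu\le t\le\ell_\mu,
 \end{cases}
 \qquad x(t+\ell_\mu)=-\mu^2x(t).
\]
Since $x(\ell_\mu)=0$ and $x'(\ell_\mu-)=-v/\mu=-\mu^2x'(0+)$, this is a $C^1$ function on $\mathbb R$. It satisfies
\[
 x(-\mu u)=-\mu^{-2}\phi(u)\quad(0\le u\le T),\qquad
 x''(t)=-\mu^{-2}\phi\Bigl(\frac{h_\mu-t}\mu\Bigr)\quad(s_\mu<t<\ell_\mu).
\]
Hence $x$ solves \eqref{eq:main} with
\[
 (p(t),\tau(t))=\begin{cases}
 (1,\ t),&0\le t<s_\mu,\\
 (1,\ \max\{t-h_\mu,-\mu T\}),&s_\mu\le t<h_\mu,\\
 (0,\ t),&h_\mu\le t<\ell_\mu,
 \end{cases}
\]
where $p$ and $t-\tau(t)$ are extended with period $\ell_\mu$. The delay is at most $h_\mu$, which is continuous in $\mu$ and equals $H(\delta)$ at $\mu=1$. The solution is periodic for $\mu=1$ and unbounded for $\mu>1$. It remains to choose $\delta$ with $H(\delta)=h_*$.
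\end{proof}

\begin{remark}
For $\delta=0$ the construction has $p\equiv1$. The critical delay for $x''(t)=x(\tau(t))$ therefore lies between $h_*$ and $H(0)<3.057$. The extremal $\tau$ is not monotone, just as for the constant $11/4+\ln2$ in Proposition~\ref{prop:first}. Theorem~\ref{thm:pointwise} applies to nondecreasing $\tau$, but we do not claim that $h_*$ is optimal in that smaller class.
\end{remark}

\section{The sharp integral threshold via a trace inequality}\label{sec:integral}

\subsection{An estimate for one ascent}

We split the force according to the level of the delayed value. This produces a stochastic matrix whose diagonal is bounded in terms of $K$. A monotone likelihood ratio argument, standard in total positivity \cite{Karlin}, shows that its trace is at least one.

\begin{lemma}\label{lem:trace}
Let $x$ solve \eqref{eq:main}, and let $(z,z')$ be a positive semicycle with maximum $B=x(\xi)$. Let $0\le A_0\le A$, and let $\alpha\le z$ satisfy $\tau_*(\alpha)\ge0$ and $x(\alpha)=-A_0$. If $x(\tau(s))\ge-A$ and $K(s)\le c$ for all $s\in[\alpha,\xi]$, then
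\begin{equation}\label{eq:trace}
 1\le c\ln\Bigl(1+\frac{A_0}B\Bigr)+c\,\frac{A-A_0}{B+A_0}.
\end{equation}
\end{lemma}

\begin{proof}
\proofpart{I}{The matrix}
Fix $n\ge1$. For $0\le i\le n$, let $y_i=iA_0/n$, and let $z_i$ be the last point of $[\alpha,z]$ at which $x=-y_i$. Then $z=z_0\ge\dots\ge z_n$, and $x\ge-y_i$ on $[z_i,\xi]$. Put $w_j=A_0/n$ for $j<n$, put $w_n=A-A_0$, and set
\[
 E_j=\{s\in[\alpha,\xi]:\tau_*(s)\le z_j\},\qquad W=\sum_{j=0}^nw_j\mathbf1_{E_j}.
\]
The sets $E_0\supset\dots\supset E_n$ are initial subintervals of $[\alpha,\xi]$, so $W$ is nonincreasing there. If $s\in[\alpha,\xi]$ and $x(\tau(s))<-y_j$, then $\tau(s)<z_j$, so $s\in E_j$. It follows that $x''\ge-pW$ on $[\alpha,\xi]$. Define
\[
 M_{ij}=w_j\int_{E_j}(s-z_i)_+p(s)\dd s,\qquad M_i=\sum_{j=0}^nM_{ij}.
\]
Taylor's formula at $\xi$ gives $M_i\ge x(\xi)-x(z_i)$. For $t\in E_i$ with $t\ge z_i$, we have $\int_{z_i}^t(s-z_i)p(s)\dd s\le K(t)$. Therefore
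\begin{equation}\label{eq:matrix}
 M_i\ge B+y_i,\qquad M_{ii}\le cw_i .
\end{equation}

\proofpart{II}{The trace}
Let $\nu_i$ be the probability measure $M_i^{-1}(s-z_i)_+p(s)W(s)\dd s$ on $[\alpha,\xi]$. Because the $E_j$ are nested,
\[
 G_{ik}:=\frac1{M_i}\sum_{j\le k}M_{ij}
 =\int\min\Bigl\{1,\frac{w_0+\dots+w_k}{W(s)}\Bigr\}\dd\nu_i(s).
\]
The integrand is nondecreasing in $s$. So is the density $\mathrm d\nu_{i-1}/\mathrm d\nu_i$, which is proportional to $(s-z_{i-1})_+/(s-z_i)$ for $s>z_i$. Chebyshev's inequality gives $G_{i-1,k}\ge G_{ik}$. Hence
\[
 \sum_{i=0}^n\frac{M_{ii}}{M_i}
 =G_{00}+\sum_{i=1}^n(G_{ii}-G_{i,i-1})
 \ge G_{00}+\sum_{i=1}^n(G_{ii}-G_{i-1,i-1})=1 .
\]
By \eqref{eq:matrix}, $1\le c\sum_iw_i/(B+y_i)$. Letting $n\to\infty$ proves \eqref{eq:trace}.
\end{proof}

\subsection{Proof of the integral bound and sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
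\proofpart{I}{Boundedness}
Let $x$ be oscillatory, and suppose that $K\le c\le1/\ln2$ on $[t_1,\infty)$, where $\tau_*(t_1)\ge0$. Put $m_\pm(t)=\max_{[\tau_*(t_1),t]}x_\pm$. Lemma~\ref{lem:trace} with $\alpha=z$ and $A_0=0$ bounds the amplitude of a positive semicycle starting at $z\ge t_1$ by $c\,m_-(z)$. The symmetric bound holds for negative semicycles.

If $x$ were unbounded, both $m_+$ and $m_-$ would therefore tend to infinity. For large $z$, the maximum $m_-(z)$ would then be attained at some $\alpha\ge t_1$. With $A=A_0=m_-(z)$, inequality \eqref{eq:trace} gives $B\le m_-(z)$. Likewise, a late negative semicycle has amplitude at most $m_+(z)$. Thus $\max\{m_+,m_-\}$ is eventually constant, a contradiction. This proves (ii).

\proofpart{II}{Decay}
Now let $c<1/\ln2$ and $l_\pm=\limsup x_\pm$. Suppose that $x\not\to0$. Replacing $x$ by $-x$ if necessary, we have $l_+\ge l_-$ and $l_+>0$. For small $\varepsilon>0$, take $A=l_-+\varepsilon$ and $A_0=(l_--\varepsilon)_+$. There are arbitrarily late points $\alpha$ with $x(\alpha)=-A_0$, each followed by a positive semicycle with $B\ge l_+-\varepsilon$. Applying \eqref{eq:trace} and letting $\varepsilon\to0$, we get
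\[
 1\le c\ln(1+l_-/l_+)\le c\ln2<1 .
\]
This contradiction proves (i).

\proofpart{III}{Sharpness}
Given $c>1/\ln2$, choose $c'<c$ and $\lambda>1$ so that
\[
 \gamma:=c'\ln(1+1/\lambda)-1\in(0,1).
\]
We construct a zigzag with rounded corners, starting from $t_0=0$, $x(0)=-1$ and $x'(0)=1$. Suppose that, up to a common sign, $x(t_k)=-A<0$ and $x'(t_k)=v>0$. Put
\[
 \ell=\frac{(1+\lambda)A}v,\qquad\xi=t_k+\ell,\qquad m=\frac{c'v}{\lambda A}.
\]
On $[t_k,\xi]$ let $p=0$ and $\tau=t_k$. Then $x(\xi-d)=\lambda A-vd$ for $0\le d\le\ell$. For a small $\varepsilon>0$ put $t_{k+1}=\xi+\varepsilon$, and on $(\xi,t_{k+1})$ let
\[
 p(t)=\frac m\varepsilon,\qquad\mu(t)=\frac m\varepsilon(t-\xi),\qquad
 \tau(t)=\xi-\min\Bigl\{\ell,\frac{c'}{\mu(t)}\Bigr\}.
\]
The argument $\tau$ is nondecreasing, and
\[
 x'(t_{k+1})=v+\int_0^m\bigl(\lambda A-v\min\{\ell,c'/\mu\}\bigr)\dd\mu
 =v-c'v\ln(1+1/\lambda)=-\gamma v .
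\]
We have $K=0$ on $[t_k,\xi]$, and $K(t)\le(\varepsilon+c'/\mu(t))\mu(t)\le c'+\varepsilon m$ on $(\xi,t_{k+1})$. Since $|x'|\le v$ on the latter interval, we can choose $\varepsilon$ so that $K\le c$ and $x(t_{k+1})\ge\sqrt\lambda\,A$. We then repeat the step with the opposite sign. The lengths $\ell$ increase, so $t_k\to\infty$ and $\tau(t)\to\infty$. The resulting solution is oscillatory and unbounded.
\end{proof}

\subsection{Classification of solutions}

The remaining step is a classical shooting argument; cf.\ \cite{Kamenskii,Ladde}.

\begin{proof}[Proof of Corollary~\ref{cor:class}]
An eventually positive solution is eventually convex. It either increases to infinity or decreases to a limit $l\ge0$. In the second case, $x(t)\ge l\int_t^\infty(s-t)p(s)\dd s$ for large $t$, so $l=0$. Oscillatory solutions tend to zero by Theorem~\ref{thm:pointwise} or Theorem~\ref{thm:integral}. Thus every solution tends to $-\infty$, $0$ or $+\infty$.

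For a fixed initial function, the solution with slope $\xi$ is $x_\xi=x_0+\xi u$, where $u$ has zero initial function and $u'(0+)=1$. Since $p\ge0$, we have $u(t)\ge t$ and $u'(t)\ge1$ for $t>0$. A solution tends to $+\infty$ exactly when there are $0<T_1<T_2$ such that $\tau\ge T_1$ on $[T_2,\infty)$, $x>0$ on $[T_1,T_2]$, and $x'(T_2)>0$. This condition is open in $\xi$ and holds for large $\xi$. The same reasoning applies to $-\infty$. As $\mathbb R$ is connected, $x_{\xi_0}\to0$ for some $\xi_0$. The identity $x_\xi=x_{\xi_0}+(\xi-\xi_0)u$ gives the other two cases.
\end{proof}

\end{document}
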